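\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\M{\mathfrak{M}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\LCS{\mathrm{LCS}}
\def\mult{\mathrm{mult}}
\def\qlin{\sim_{\Q}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On $\alpha$-invariants of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
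We compute Tian's $\alpha$-invariant of the moduli space of stable bundles of rank $r\ge 10$ with fixed determinant of degree one on any smooth curve of genus $g\ge 3$. It equals $g/(r(g-1)+1)$. We obtain a similar formula in every fixed non-zero degree when the rank and the genus are large.
\end{abstract}

\maketitle

\tableofcontents

We work over the field of complex numbers.

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth Fano variety.

\begin{definition}
The \emph{$\alpha$-invariant} of $X$ is the supremum $\alpha(X)$ of all $t\in\Q$ such that $(X,tD)$ is log canonical for every effective $\Q$-divisor $D\qlin -K_X$.
\end{definition}

By \cite[Theorem~A.3]{CS08}, this is the number that Tian defined analytically in \cite{Ti87}. To find it, one has to control the divisors in all pluri-anticanonical systems at once. This has been done for Grassmannians (see \cite{Hw06}) and for many threefolds (see \cite{CS08}). The analogous problem for principally polarized abelian varieties has the following well-known solution.

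\begin{theorem}[{\cite{Ko95}, \cite{EL97}}]
\label{theorem:abelian}
Let $(A,\Theta)$ be a principally polarized abelian variety. Then $(A,D)$ is log canonical for every effective $\Q$-divisor $D\qlin\Theta$.
\end{theorem}

Now let $C$ be a smooth projective curve of genus $g\ge 2$, let $L$ be a line bundle on $C$, and let $r\ge 2$ be an integer coprime to $\deg L$. From now on
$$
X=\mathrm{SU}_C(r,L)
$$
is the moduli space of stable bundles of rank $r$ with determinant $L$. It is a smooth Fano variety of Picard rank one and index two (see \cite{DN89}), and its effective divisors are the non-abelian theta divisors. So the counterpart of Theorem~\ref{theorem:abelian} would be an answer to the following

\begin{question}
\label{question:main}
What is $\alpha(\mathrm{SU}_C(r,L))$?
\end{question}

\begin{example}
If $g=r=2$, then $X$ is an intersection of two quadrics in $\P^5$, and $\alpha(X)=1/2$ by \cite{CS08}.
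\end{example}

The related problem of K-stability of $X$ was recently solved for $r=2$, by Keller for a general curve and by Cheltsov and Ross for every curve (see \cite{CR26} and the references there). The proof in \cite{CR26} studies log canonical centers that are invariant under the $2$-torsion of the Jacobian. Question~\ref{question:main} concerns all centers, and we do not know of any previously computed value of $\alpha(X)$ with $r\ge 3$. We prove the following

\begin{theorem}
\label{theorem:degree-one}
Suppose that $\deg L\equiv\pm1\bmod r$, that $r\ge 10$, and that $g\ge 3$. Then
$$
\alpha(X)=\frac{g}{r(g-1)+1}.
$$
\end{theorem}

Thus $\alpha(X)$ depends on the genus but not on the curve, and it tends to zero with $1/r$, although the index of $X$ remains equal to two.

To treat other degrees, suppose that $r\ge 3$, and let $e$ be the distance from $\deg L$ to $r\Z$. Then $1\le e<r/2$. After dualizing and twisting by a line bundle, we may and will assume that
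$$
\chi(E)=e\quad\text{for } E\in X.
$$
Put $\Theta=-K_X/(2r)$. We say that a $\Q$-divisor $D$ has \emph{level} $\ell$ if $D\qlin\ell\Theta$.

\begin{definition}
\label{definition:large}
The rank $r$ is \emph{large} if either $e=1$ and $r\ge 10$, or
$$
r>2e(e+1)^{(e+1)^2+1}.
$$
\end{definition}

Theorem~\ref{theorem:degree-one} is the case $e=1$ of our main result.

\begin{theorem}
\label{theorem:main}
Suppose that $g\ge 3$ and $r$ is large. Then
$$
\frac{e+1}{2r}\le\alpha(X)\le\frac{(e+1)g}{2\big(r(g-1)+e\big)}.
$$
If $g\ge e^2(e+2)$, then the second inequality is an equality.
\end{theorem}

\begin{proof}
Combine Corollary~\ref{corollary:upper} with Theorems~\ref{theorem:components} and~\ref{theorem:lower}.
\end{proof}

The extremal divisors are singular along the Brill--Noether loci
$$
W_M=\big\{E\in X\ \big|\ H^1(E\otimes M)\ne 0\big\},\qquad M\in\mathrm{Pic}^0(C).
$$
The main step is to show that no other subvariety can be the only log canonical center of a divisor of level less than $e+2$ (see Theorem~\ref{theorem:center}). The reason is arithmetic, and it gives information in every degree.

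\begin{theorem}
\label{theorem:residues}
Let $N$ be a positive integer. Suppose that $g\ge 3$, $r\ge 2N^2+2$, and $\alpha(X)<(N+1)/(2r)$. Then $ae+b\equiv 0\bmod r$ for some integers $a$ and $b$ such that $1\le a\le N^{N^2+1}$ and $|b|\le (N-1)a$. In particular, the number of such degrees modulo $r$ is bounded in terms of $N$ only.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:class} and Theorem~\ref{theorem:congruence}, where $\mu$ is obtained by removing a box from a partition $\lambda$ with $m_\lambda\ne 0$.
\end{proof}

These results do not answer Question~\ref{question:main} for all $r$, $e$ and $g$, and the bounds on $r$ and $g$ are probably far from optimal. In degree one and genus at least three, seven ranks $r\ge 3$ are left.

\begin{conjecture}
Theorem~\ref{theorem:degree-one} also holds for $3\le r\le 9$.
\end{conjecture}

We restrict a log canonical center to the Grassmannians in $X$ given by the Hecke correspondence of Narasimhan and Ramanan (see \cite{NR75}, cf. \cite{Hw00}). We bound its Schubert coefficients by Nadel vanishing, extending the degree bound in $\P^n$ of Cheltsov and Shramov \cite[Lemma~2.9]{CS11}. Then we show that these coefficients satisfy congruences modulo $r$, which leave only one possibility. To recognize the center from its class, we use the infinitesimal approach to rigidity of Schubert classes due to Walters and Bryant (see \cite{Br00}).

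The paper is organized as follows. Section~\ref{section:preliminaries} recalls the results that we use. In Section~\ref{section:Hecke} we prove the congruences. In Section~\ref{section:BN} we find the largest multiplicity of a divisor along $W_M$, which gives the upper bound for $\alpha(X)$. The lower bounds are proved in Section~\ref{section:large}. Appendix~\ref{section:Schubert} contains the linear algebra needed in Sections~\ref{section:Hecke} and~\ref{section:large}.

\section{Preliminaries}
\label{section:preliminaries}

Let $\Delta$ be an effective $\Q$-divisor on a smooth variety $V$. We denote by $\mathcal{J}(\Delta)$ its multiplier ideal, and by $\LCS(V,\Delta)$ the locus where $(V,\Delta)$ is not Kawamata log terminal. Multiplier ideals commute with smooth pull-backs, and with restrictions to general fibers and to general members of free linear systems (see \cite[\S 9.5]{La04}).

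\begin{theorem}[{Nadel vanishing, \cite[Theorem~9.4.8]{La04}}]
\label{theorem:Nadel}
Suppose that $V$ is projective, and $H$ is a Cartier divisor such that $H-\Delta$ is nef and big. Then $H^i(\O_V(K_V+H)\otimes\mathcal{J}(\Delta))=0$ for $i>0$.
\end{theorem}

\begin{theorem}[{Koll\'ar--Shokurov, \cite[Theorem~17.4]{Ko92}}]
\label{theorem:connected}
Let $V\to B$ be a projective morphism with connected fibers onto a smooth variety. If $-(K_V+\Delta)$ is relatively ample, then $\LCS(V,\Delta)$ meets every fiber in a connected set.
\end{theorem}

\begin{lemma}
\label{lemma:fibers}
Let $B$ be smooth, and let $\Delta$ be an effective $\Q$-divisor on $B\times\P^n$ of degree $\ell$ on the fibers. Let $Y$ be an irreducible component of $\LCS(B\times\P^n,\Delta)$. Then the general non-empty fiber of $Y\to B$ has codimension at most $\ell$ in $\P^n$.
\end{lemma}

\begin{proof}
Suppose that this fiber $Y_b$ has codimension $k>\ell$. Let $\Pi\subset\P^n$ be a general linear subspace of dimension $k$, and let $H$ be a general hyperplane in $\Pi$. The non-klt locus of $(B\times\Pi,\Delta|_{B\times\Pi}+B\times H)$ meets the fiber over $b$ in a set that contains $H$ and has an isolated point in $(Y_b\cap\Pi)\setminus H$. Since $\ell+1<k+1$, this contradicts Theorem~\ref{theorem:connected}.
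\end{proof}

\begin{lemma}
\label{lemma:trick}
Let $D$ be an effective $\Q$-divisor on $X$ of level less than $\ell_0\le 2r$ such that $(X,D)$ is not Kawamata log terminal. Then there is an effective $\Q$-divisor $D'$ of level less than $\ell_0$ such that $(X,D')$ is log canonical and has exactly one log canonical center. For any such $D'$, every rational map from its center $Z$ to an abelian variety is constant.
\end{lemma}

\begin{proof}
Multiply $D$ by its log canonical threshold and apply the Kawamata--Shokurov trick to a minimal center (see \cite[Lemma~2.8]{CS11}). The variety $Z$ is normal and has rational singularities by \cite[Theorem~1]{Ka98}, and $H^1(\O_Z)=0$ by Theorem~\ref{theorem:Nadel}. So a resolution of $Z$ has trivial Albanese variety.
\end{proof}

Let $\M$ be the stack of all vector bundles of rank $r$ on $C$ whose determinant is isomorphic to $L$. It is smooth and irreducible. Its stable locus is a $\mathbb{G}_m$-gerbe over $X$, and the complement has codimension greater than $(r-1)(g-1)$. Thus divisors on $X$ and their classes extend uniquely to $\M$, and we keep the notation for these extensions. If $\mathcal{F}$ is a family of bundles in $\M$ over a base $T$, then
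\begin{equation}
\label{equation:theta}
\Theta|_T=-c_1\big(\pi_!\mathcal{F}\big)+\frac{e}{r}\,c_1\big(\mathcal{F}_q\big),
\end{equation}
where $\pi\colon C\times T\to T$ is the projection, and $\mathcal{F}_q$ is the restriction to $\{q\}\times T$ for a point $q\in C$ (see \cite{DN89}). Let $F$ be a bundle such that $H^*(E\otimes F)=0$ for some $E\in\M$. Then the determinant of cohomology defines an effective divisor $\Theta_F$ of level $\mathrm{rk}\,F$. Locally it is given by the determinant of a square matrix of corank $h^1(E\otimes F)$, so that
\begin{equation}
\label{equation:mult}
\mult_E\Theta_F\ge h^1(E\otimes F).
\end{equation}

\begin{theorem}[\cite{Fa93}]
\label{theorem:Faltings}
For every semistable bundle $Q$ on $C$, there is a non-zero bundle $F$ such that $H^*(Q\otimes F)=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~9.11]{AB83}}]
\label{theorem:AB}
Let $\mathcal{E}$ be a universal bundle on $C\times X$. The ring $H^*(X,\Z)$ is generated by the Chern classes of $\mathcal{E}_q$ and $\pi_!\mathcal{E}$ together with classes of odd degree.
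\end{theorem}

Here we used that the generator $r\Theta$ of $H^2(X,\Z)$ is an integral combination of the first Chern classes by \eqref{equation:theta}.

\begin{corollary}
\label{corollary:AB}
For every $z\in H^{2c}(X,\Z)$, there is a polynomial $\Phi$ with integer coefficients with the following property. If $\mathcal{F}$ is a family of stable bundles in $\M$ over a smooth projective variety $T$ without odd integral cohomology, and $f\colon T\to X$ is the induced morphism, then
$$
f^*z=\Phi\big(c_\bullet(\mathcal{F}_q),\,c_\bullet(\pi_!\mathcal{F})\big).
$$
\end{corollary}

\begin{proof}
Choose integers $a,b$ with $ar+be=1$, and put $A(\mathcal{F})=(\det\mathcal{F}_q)^a\otimes(\det\pi_!\mathcal{F})^b$. Twisting $\mathcal{F}$ by a line bundle on $T$ twists $A(\mathcal{F})$ by the same line bundle. Normalize $\mathcal{E}$ so that $A(\mathcal{E})$ is trivial. Then $f^*\mathcal{E}\cong\mathcal{F}\otimes A(\mathcal{F})^{-1}$, and we can apply Theorem~\ref{theorem:AB}.
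\end{proof}

The cotangent space to $X$ at $E$ is the space $H^0(\End_0E\otimes K_C)$ of traceless \emph{Higgs fields}. Using a local coordinate at $p\in C$, we regard the value $\varphi(p)$ of a Higgs field as an endomorphism of $E_p$.

\section{Hecke Grassmannians}
\label{section:Hecke}

Fix a point $p\in C$ and an integer $0<j<r$. Let $B$ be a smooth irreducible variety with a smooth morphism to the stack of bundles $E'$ of rank $r$ with determinant $L(jp)$. Shrinking $B$, we identify all the fibers $E'_p$ with $\C^r$. Let $G$ be the Grassmannian of subspaces $S\subset\C^r$ of codimension $j$. The formula
$$
E=\ker\big(E'\to E'_p/S\big)
$$
defines a morphism $h\colon B\times G\to\M$, which we call a \emph{Hecke family of type $j$}. By \eqref{equation:theta}, the class $\Theta$ restricts to the Pl\"ucker class $H$ on $G$.

The inclusion $E\subset E'$ is also determined by $E$ and the $j$-dimensional subspace
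$$
R=\ker\big(E_p\to E'_p\big)=E'(-p)/E(-p).
$$
So the stack of all such inclusions is a Grassmannian bundle over $\M$, and $h$ is smooth. If $Z\subset X$ is irreducible, we can choose $B$ so that $h^{-1}(Z)$ is not empty. Then a general point of any component of $h^{-1}(Z)$ gives a general pair $(E,R)$ with $E\in Z$.

\begin{remark}[{cf. \cite{NR75}, \cite{Hw00}}]
\label{remark:tangent}
First order deformations of $E\subset E'$ with fixed determinant are given by $H^1(\End_0E\cap\End_0E')$. The dual space consists of rational Higgs fields, and it contains the Higgs fields on $E$ and on $E'$. Hence a Higgs field on $E$ and a Higgs field on $E'$ define the same covector on $B\times G$ if and only if they are equal as rational sections. The tangent space $T_SG$ is identified with $\Hom(E_p/R,R)$. Up to a common non-zero factor, the value of a Higgs field $\varphi$ on the vector $v\otimes u$, where $v\in R$ and $u\in R^\perp$, is $u(\varphi(p)v)$.
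\end{remark}

In the rest of this section we suppose that $g\ge 3$.

\begin{lemma}
\label{lemma:stable}
If $E'$ is general, then $E$ is stable for every $S\in G$.
\end{lemma}

\begin{proof}
Let $F\subset E$ be a subbundle of rank $0<k<r$, and let $F'$ be its saturation in $E'$. By \cite{La83}, we have $k\deg E'-r\deg F'\ge k(r-k)(g-1)$. Moreover, we have $\deg F'-\deg F\ge\max(0,k+j-r)$. Therefore $k\deg E-r\deg F$ is at least
$$
k(r-k)(g-1)-\min\big(kj,(r-k)(r-j)\big)\ge k(r-k)(g-2)>0.\qedhere
$$
\end{proof}

Let $N$ be a positive integer such that $r\ge 2N^2+2$. Let $D$ be an effective $\Q$-divisor on $X$ of level $\ell<N+1$, and let $Z$ be an irreducible component of $\LCS(X,D)$. Denote its codimension by $c$. For a smooth point $E\in Z$, let $\mathcal{N}_E$ be the normal space to $Z$, and put
$$
A_{E,p}=\big\{\varphi(p)\ \big|\ \varphi\in\mathcal{N}_E^*\big\}\subset\End_0(E_p).
$$

\begin{lemma}
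\label{lemma:ranks}
For all non-zero $v\in E_p$ and $u\in E_p^*$, the maps
$$
\varphi\mapsto\varphi v\bmod v\qquad\text{and}\qquad\varphi\mapsto u\varphi\bmod u
$$
on the space $A_{E,p}$ have rank at most $\ell$.
\end{lemma}

\begin{proof}
By semicontinuity, we may assume that $(E,v)$ is general. Take a Hecke family of type $1$, so that $G\cong\P^{r-1}$. The closure $Y$ of a component of $h^{-1}(Z)$ is a component of $\LCS(B\times G,h^*D)$. By Remark~\ref{remark:tangent}, the rank of the first map is the rank of $T_SG\to\mathcal{N}_E$ for $R=\C v$. By generic smoothness, this is the codimension in $G$ of the general non-empty fiber of $Y\to B$. Now apply Lemma~\ref{lemma:fibers}. For the second map, use a family of type $r-1$.
\end{proof}

From now on we put $j=\lfloor r/2\rfloor$, so that $N^2<j\le r-j$. We use the notation of Appendix~\ref{section:Schubert}. By Lemma~\ref{lemma:ranks}, if $T_SG\to\mathcal{N}_E$ is injective on a subspace of shape $\lambda$, then
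\begin{equation}
\label{equation:box}
\text{$\lambda$ has at most $\lfloor\ell\rfloor\le N$ rows and at most $\lfloor\ell\rfloor\le N$ columns.}
\end{equation}

\begin{lemma}
\label{lemma:small}
One has $\dim A_{E,p}\le N^2$, and no non-zero element of $A_{E,p}$ preserves a general $j$-dimensional subspace $R\subset E_p$.
\end{lemma}

\begin{proof}
By \eqref{equation:box} and Lemma~\ref{lemma:Cauchy}, the rank of $T_SG\to\mathcal{N}_E$ is at most $N^2$. Dually, the elements of $A_{E,p}$ that preserve $R$ form a subspace of codimension at most $N^2$. On the other hand, by Lemma~\ref{lemma:invariant} a fixed space of traceless matrices of dimension at most $N^2+1$ has no non-zero elements that preserve a general $R$. Both assertions follow.
\end{proof}

\begin{lemma}
\label{lemma:injective}
If $(E,p)\in Z\times C$ is general, then the evaluation map $\mathcal{N}_E^*\to A_{E,p}$ is an isomorphism.
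\end{lemma}

\begin{proof}
Take a Hecke family of type $j$ at $p$. Let $Y$ be a component of $h^{-1}(Z)$, and let $Z'$ be the closure of its image in $B$. Let $(b,S)$ be a general point of $Y$, and let $E\subset E'$ be the corresponding inclusion.

Suppose that $\varphi\in\mathcal{N}_E^*$ vanishes at $p$. Since $E'\subset E(p)$, the field $\varphi$ is regular on $E'$ as well, so it defines a covector $\beta$ at $b\in B$. The pull-back of $\beta$ is conormal to $Y$ at $(b,S)$. By generic smoothness, $\beta$ is conormal to $Z'$. Hence its pull-back is conormal to $Y$ at every nearby point $(b,S_1)\in Y$. Since $h$ is smooth, every covector conormal to $Y$ comes from $X$. By Remark~\ref{remark:tangent}, the field $\varphi$ is regular on the bundle $h(b,S_1)$. In other words, the endomorphism of $E'_p$ given by $\varphi$ preserves $S_1$.

These subspaces $S_1$ form a subvariety of codimension at most $N^2<j$ in $G$ by Lemma~\ref{lemma:small} and generic smoothness. Therefore $\varphi$ vanishes on $E'_p$ by Lemma~\ref{lemma:invariant}. Write $\varphi=t\psi$, where $t$ is a local coordinate at $p$. Then $\psi$ preserves both $E$ and $E'$, so that $\psi(p)$ preserves $R$. The space of all possible values $\psi(p)$ does not depend on $R$, and $R$ is general. Thus $\psi(p)=0$.

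We see that, for general $E$ and $p$, every $\varphi\in\mathcal{N}_E^*$ that vanishes at $p$ has a double zero there. Let $\varphi_t\in\mathcal{N}_E^*$ be a local holomorphic family such that $\varphi_t(t)=0$. Differentiating, we find that $d\varphi_t/dt$ also vanishes at $t$. So the kernel of the evaluation map does not depend on the general point $p$, and hence it is zero.
\end{proof}

Choose $p$ general. Then $c\le N^2$, and $T_SG\to\mathcal{N}_E$ is surjective at a general point of every component of $h^{-1}(Z)$. Thus these components dominate $B$. For a general $b\in B$, Lemma~\ref{lemma:stable} gives a morphism $f\colon G\to X$, and $f^{-1}(Z)$ is non-empty, reduced, and of pure codimension $c$. So
$$
f^*[Z]=\sum_{|\lambda|=c}m_\lambda\sigma_\lambda,
$$
where the integers $m_\lambda$ are non-negative and not all zero.

\begin{lemma}
\label{lemma:class}
One has $m_\lambda\ne 0$ if and only if, at some point of $G$ over the smooth locus of $Z$, the map $T_SG\to\mathcal{N}_E$ is bijective on a subspace of shape $\lambda$. In this case \eqref{equation:box} holds. Moreover,
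\begin{itemize}
\item $m_\lambda\le N^{c}$, and $m_\lambda\le 2$ if $N=2$;
\item if $m_{(1^N)}\ne 0$, then $\mathcal{J}(D)$ is the ideal of $Z$ near a general point of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kleiman's theorem, a general translate of the Schubert variety $\Omega_\lambda$ meets $f^{-1}(Z)$ transversally at $m_\lambda$ points. They lie in the open cell of $\Omega_\lambda$, and over any prescribed dense open subset of $Z$. The tangent spaces to the cell have shape $\lambda$. Conversely, every subspace of shape $\lambda$ is tangent to a translate of the cell, and a transversal intersection point survives a small deformation. This proves the first assertion.

Let $V$ be a resolution of a general translate of $\Omega_\lambda$ that is an isomorphism over the cell. The action map $\mathrm{GL}_r\times V\to G$ is smooth, so that $\mathcal{J}(D|_V)=\mathcal{J}(D)\cdot\O_V$. Our $m_\lambda$ points are isolated points of the subscheme defined by this ideal. By Theorem~\ref{theorem:Nadel}, the sum of their lengths is at most
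$$
h^0\big(K_V+(N+1)H\big).
$$
The cell is $\C^c$, and the lines parallel to its coordinate axes have degree one. So a section of $K_V+(N+1)H$ restricts to the cell as a polynomial of degree at most $N-1$ in each variable. Thus $m_\lambda\le N^c$.

If $N=2$, then $\Omega_\lambda$ is a line, a plane, a normal quadric threefold, or a smooth quadric fourfold, and $h^0(K_V+3H)$ is at most $2$, $1$, $1$, or $0$, respectively. Finally, if $\lambda=(1^N)$, then we can take $V=\P^N$, and the sum of the lengths is at most one. This gives the last assertion.
\end{proof}

The following congruences express the fact that twisting a family of bundles by a line bundle on the base does not change the map to $X$.

\begin{theorem}
\label{theorem:congruence}
For every partition $\mu$ of $c-1$, one has
$$
\sum_{\lambda=\mu+\square}\big(e+\mathrm{ct}(\square)\big)m_\lambda\equiv 0\mod r.
$$
\end{theorem}

\begin{proof}
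Let $\mathcal{F}$ be the Hecke family over $G$, and take $q\ne p$. Then $\mathcal{F}_q$ is trivial. The class $\mathcal{V}=\pi_!\mathcal{F}$ has rank $e$, and it differs from the tautological subbundle $\mathcal{S}$ by a trivial class. Let $\Phi$ be the polynomial given by Corollary~\ref{corollary:AB} for $z=[Z]$. We regard $\phi=\Phi(0,\,\cdot\,)$ as a symmetric function of degree $c$. Then $f^*[Z]=\phi(\mathcal{S})$. Since $c<j\le r-j$, the classes $\sigma_\lambda$ with $|\lambda|\le c$ form a basis of the integral cohomology of $G$ in degrees at most $2c$. Hence
$$
\phi=(-1)^c\sum m_\lambda s_\lambda.
$$

Now apply Corollary~\ref{corollary:AB} to the family $\mathcal{F}\boxtimes\O_{\P^1}(1)$ over $G\times\P^1$. Put $y=c_1(\O_{\P^1}(1))$. The restriction of this family to $q$ has total Chern class $1+ry$. Thus, modulo $r$, we have
$$
f^*[Z]\equiv\phi\big(\mathcal{V}\boxtimes\O_{\P^1}(1)\big)=\phi(\mathcal{S})+y\cdot(\nabla_e\phi)(\mathcal{S}).
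$$
The left hand side is pulled back from $G$. So $\nabla_e\phi$ is divisible by $r$, and it remains to apply Lemma~\ref{lemma:nabla}.
\end{proof}

\section{Brill--Noether loci}
\label{section:BN}

In this section $g\ge 2$ and $r\ge 3$ are arbitrary. Put $W=W_{\O_C}$. The other loci $W_M$ reduce to this one by replacing $L$ with $L\otimes M^r$. We start with a standard property of $1$-generic matrices (cf. \cite{Ei88}).

\begin{lemma}
\label{lemma:generic}
Let $Q$ be a vector bundle on $C$, and let $V\subset H^0(Q)$ be a subspace. For a general $x\in H^1(Q^*)$, the cup product $x\colon V\to H^1(\O_C)$ has maximal rank. If $\dim V=g$, then its determinant is a reduced form of degree $g$ in $x$.
\end{lemma}

\begin{proof}
We may assume that $\dim V\le g$. For $0\ne s\in V$, the map $x\mapsto x(s)$ is surjective, since its dual $H^0(K_C)\to H^0(Q\otimes K_C)$ is injective. So the pairs $(x,[s])$ with $x(s)=0$ form a vector bundle over $\P(V)$ whose total space has dimension $h^1(Q^*)-g+\dim V-1$. This gives the first assertion. If $\dim V=g$, we also see that the zero locus of the determinant is irreducible, and that its general point has corank one. At such a point the differential of the determinant is non-zero, by the same surjectivity.
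\end{proof}

\begin{lemma}
\label{lemma:general}
Let $E$ be a general bundle of rank $r$ with a given determinant, and suppose that $\chi(E)=k$, where $1\le k\le r-2$. Then $h^1(E)=0$, and there is an exact sequence
\begin{equation}
\label{equation:extension}
0\longrightarrow\O_C^{k}\longrightarrow E\longrightarrow Q\longrightarrow 0,
\end{equation}
where $Q$ is a stable vector bundle with $h^0(Q)=kg$ and $h^1(Q)=0$.
\end{lemma}

\begin{proof}
These conditions are open, so one example is enough. Let $Q$ be a general bundle of rank $r-k$ with the given determinant. It is stable, and $\chi(Q)=kg$. We have $h^1(Q)=0$, since this holds for a suitable sum of general line bundles of degrees at least $g-1$. Applying Lemma~\ref{lemma:generic} repeatedly, we see that the connecting map $H^0(Q)\to H^1(\O_C)^k$ of a general extension \eqref{equation:extension} is bijective.
\end{proof}

\begin{lemma}
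\label{lemma:W}
The locus $\mathfrak{W}\subset\M$ of bundles with $h^1\ne 0$ is irreducible, and $W$ is non-empty of codimension at most $e+1$. Along the locus $h^1(E)=1$, the variety $W$ is smooth, with normal space $\Hom(H^0(E),H^1(E))$. If $r\ge e+3$, then a general $E\in W$ has $h^1(E)=1$, and its sections span a subbundle $\O_C^{e+1}$.
\end{lemma}

\begin{proof}
A bundle $E$ lies in $\mathfrak{W}$ if and only if $E^*\otimes K_C$ is an extension of a coherent sheaf by $\O_C$. The stack of coherent sheaves of given positive rank and degree is smooth and irreducible (see \cite[Appendix]{Ho10}). Since $\mathrm{Pic}^0(C)$ permutes the fibers of the determinant transitively, vector bundles are dense in each fiber, and so each fiber is irreducible. Extensions by $\O_C$ form a vector bundle stack over such a fiber. Thus $\mathfrak{W}$ is irreducible.

The locus $\mathfrak{W}$ is non-empty and determinantal, so its codimension is at most $e+1\le(r-1)(g-1)$. Hence it meets the stable locus. If $H^1(E)^*$ is spanned by $u\colon E\to K_C$, then the differentials of the $e+1$ local equations of $W$ are the traceless parts of the fields $s\otimes u$, where $s$ runs over a basis of $H^0(E)$. They are linearly independent, because a matrix of rank one is not a scalar.

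For the last assertion, take a general extension of a general bundle $Q$ of rank $r-e-1$ and determinant $L$ by $\O_C^{e+1}$. Then $h^1(Q)=0$ and $h^0(Q)=(e+1)g-1$, and the connecting map is injective by Lemma~\ref{lemma:generic}.
\end{proof}

Put
$$
\tau=\frac{r(g-1)+e}{rg}.
$$
This ratio also appears in \cite{BGN97}, as the bound for $h^0/\mathrm{rk}$ of a semistable bundle of slope $e/r$.

\begin{theorem}
\label{theorem:multiplicity}
Every effective $\Q$-divisor $D$ of level $\ell$ satisfies $\mult_WD\le\tau\ell$, and equality holds for some non-zero $D$.
\end{theorem}

\begin{proof}
Take a general $E\in X$, so that $E\notin\mathrm{Supp}\,D$. Let $x_1,\ldots,x_e\in H^1(Q^*)$ be the classes of its extension \eqref{equation:extension}. The common kernel $V\subset H^0(Q)$ of $x_1,\ldots,x_{e-1}$ has dimension $g$. Moving $x_e$ along a general line in $\P(H^1(Q^*))$, we get a family
$$
0\longrightarrow\O^{e-1}\oplus\O_{\P^1}(1)\longrightarrow\mathcal{F}\longrightarrow Q\longrightarrow 0
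$$
on $C\times\P^1$. By \eqref{equation:theta}, the degree of $\Theta$ on this line is $g-1+e/r=g\tau$. By Lemma~\ref{lemma:generic}, the line meets $\mathfrak{W}$ at $g$ distinct points. Since $\mathfrak{W}$ is irreducible, the multiplicity of $D$ at each of them is at least $\mult_WD$. So $g\cdot\mult_WD\le g\tau\ell$.

Choose $F$ with $H^*(Q\otimes F)=0$ by Theorem~\ref{theorem:Faltings}. Then $h^0(F)=0$, since $h^0(Q)\ne 0$. Put $a=h^1(F)$, and consider the universal extension
$$
0\longrightarrow F\longrightarrow F'\longrightarrow\O_C^a\longrightarrow 0.
$$
Then $H^0(F')=0$, $H^1(F')\cong H^1(\O_C)^a$, and $H^*(Q\otimes F')\cong H^*(Q)^a$. So the connecting map of the sequence \eqref{equation:extension} twisted by $F'$ is the sum of $a$ copies of the isomorphism $H^0(Q)\to H^1(\O_C)^e$. Thus $H^*(E\otimes F')=0$, and $\Theta_{F'}$ is a divisor of level $n=\mathrm{rk}\,F'$.

It follows from $\chi(E\otimes F')=0$ that $\deg F'=-ne/r$. Hence
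$$
ag=-\chi(F')=n\Big(g-1+\frac{e}{r}\Big),
$$
that is, $a=\tau n$. For every $E_1\in W$, the space $H^1(E_1\otimes F')$ surjects onto $H^1(E_1)^a$. So $\mult_W\Theta_{F'}\ge\tau n$ by \eqref{equation:mult}.
\end{proof}

Blowing up the generic point of $W$, we obtain the following.

\begin{corollary}
\label{corollary:upper}
One has $\alpha(X)\le(e+1)/(2r\tau)$.
\end{corollary}

\section{Large rank case}
\label{section:large}

In this section we suppose that $g\ge 3$ and that $r$ is large. We apply the results of Section~\ref{section:Hecke} with $N=e+1$.

\begin{theorem}
\label{theorem:components}
Let $D$ be an effective $\Q$-divisor of level $\ell<e+2$, and let $Z$ be an irreducible component of $\LCS(X,D)$. Then $m_\lambda\ne0$ only for $\lambda=(1^{e+1})$. In particular, $Z$ has codimension $e+1$, one has $\ell\ge e+1$, and $\mathcal{J}(D)$ is the ideal of $Z$ near a general point of $Z$.
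\end{theorem}

\begin{proof}
Suppose that $m_\lambda\ne 0$. Then $0\le e+\mathrm{ct}(\square)\le 2e$ for every box of $\lambda$ by \eqref{equation:box}. So each sum in Theorem~\ref{theorem:congruence} has only non-negative terms, and at most $e+1$ of them are non-zero. By Lemma~\ref{lemma:class}, the sum is at most $2e(e+1)^{(e+1)^2+1}$, and it is at most $8$ if $e=1$. Since $r$ is large, all the terms vanish.

Thus every removable box of $\lambda$ has content $-e$. The only such box in the first $e+1$ rows is the first box of the last row. Hence $\lambda=(1^{e+1})$. The other assertions follow from \eqref{equation:box} and Lemma~\ref{lemma:class}.
\end{proof}

\begin{theorem}
\label{theorem:center}
Suppose, in addition, that $(X,D)$ is log canonical and that $Z$ is its only log canonical center. Then $Z=W_M$ for some $M\in\mathrm{Pic}^0(C)$.
\end{theorem}

\begin{proof}
Let $E\in Z$, $p\in C$ and $R\subset E_p$ be general. By Theorem~\ref{theorem:components} and Lemmas~\ref{lemma:class} and~\ref{lemma:Cauchy}, the images of $v_1\otimes u$ and $v_2\otimes u$ in $\mathcal{N}_E$ are linearly dependent for all $v_1,v_2\in R$ and $u\in R^\perp$. Since $R$ is general, the map $\varphi\mapsto u\varphi\bmod u$ on $A_{E,p}$ has rank at most one for every $u$. By Lemmas~\ref{lemma:injective} and~\ref{lemma:rank-one}, there is a unique hyperplane in $E_p$ on which every element of $A_{E,p}$ acts as a scalar.

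As $p$ varies, these hyperplanes define a quotient line bundle of $E$, which we write as $K_C\otimes M^{-1}$. Then $h^1(E\otimes M)\ne 0$ by Serre duality. A non-zero field $\varphi\in\mathcal{N}_E^*$ acts on the kernel of $E\to K_C\otimes M^{-1}$ as a holomorphic one-form $\omega$. So $\varphi-\omega\cdot\mathrm{Id}$ is a non-zero map $K_C\otimes M^{-1}\to E\otimes K_C$, and $h^0(E\otimes M)\ne 0$.

The line bundle $M$ depends rationally on $E\in Z$. By Lemma~\ref{lemma:trick}, it is constant. Near a general point of $Z$, the number $h^0(E\otimes M)$ is constant, so all sections deform along $Z$. This means that $\mathcal{N}_E^*$ contains the traceless part of $s\otimes u$ for all $s\in H^0(E\otimes M)$ and $u\in H^1(E\otimes M)^*$. Fixing one non-zero factor and varying the other, we see that both $h^0(E\otimes M)$ and $h^1(E\otimes M)$ lie between $1$ and $e+1$. Thus
$$
\big|e+r\deg M\big|=\big|\chi(E\otimes M)\big|\le e,
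$$
which gives $\deg M=0$. Therefore $h^1(E\otimes M)=1$ and $Z\subset W_M$. By Lemma~\ref{lemma:W}, the locus $W_M$ is irreducible of codimension $e+1$, so that $Z=W_M$.
\end{proof}

The rest of the section is devoted to the following result.

\begin{theorem}
\label{theorem:lower}
If $g\ge e^2(e+2)$, then $\alpha(X)\ge(e+1)/(2r\tau)$.
\end{theorem}

Suppose that it fails. By Lemma~\ref{lemma:trick}, there is a log canonical pair $(X,D)$ with exactly one log canonical center such that the level of $D$ is
\begin{equation}
\label{equation:level}
\ell<\frac{e+1}{\tau}<\frac{(e+1)g}{g-1}\le e+2.
\end{equation}
By Theorem~\ref{theorem:center}, we may assume that this center is $W$. Put $m=\mult_WD$. Then $m<e+1$ by Theorem~\ref{theorem:multiplicity}.

Let $X^\circ\subset X$ be the open set where $h^1(E)\le 1$, and let $\widetilde{X}\to X^\circ$ be the blow-up of $W\cap X^\circ$. By Lemma~\ref{lemma:W}, its exceptional divisor $\Sigma$ consists of the pairs $(E,U)$, where $U$ is a hyperplane in $H^0(E)$. Let $\widetilde{D}$ be the proper transform of $D$.

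\begin{lemma}
\label{lemma:effective}
One has $m\ge e$.
\end{lemma}

\begin{proof}
Let $\nu$ be a divisorial valuation with center $W$ such that $\nu(D)$ equals the log discrepancy $a$ of $\nu$ over $X$. Rescale it so that $\nu(\mathcal{I}_W)=\nu(\Sigma)=1$. The divisor $\widetilde{D}/m$ has degree one on the fibers of $\Sigma\to W$, so its restriction to a general fiber is log canonical. By inversion of adjunction (see \cite[Theorem~17.6]{Ko92}), the pair $(\widetilde{X},\Sigma+\widetilde{D}/m)$ is log canonical over the generic point of $W$. The log discrepancy of $\nu$ over $\widetilde{X}$ is $a-e$. Hence $a-e\ge\nu(D)/m=a/m$, that is,
$$
m\ge\frac{a}{a-e}.
$$
So it is enough to show that $(e-1)a\le e^2$, and we may assume that $e\ge 2$.

Take a rational number $1<t<(e+2)/\ell$. By Theorem~\ref{theorem:components}, the variety $W$ is a component of $\LCS(X,tD)$, and $\mathcal{J}(tD)=\mathcal{I}_W$ near its general point. Thus $1+a>ta$. Letting $t$ tend to $(e+2)/\ell$ and using \eqref{equation:level}, we get
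$$
a\le\frac{\ell}{e+2-\ell}<\frac{(e+1)g}{g-e-2}\le\frac{e^2}{e-1},
$$
where the last inequality is equivalent to $g\ge e^2(e+2)$.
\end{proof}

Thus the log pull-back $\Delta=\widetilde{D}+(m-e)\Sigma$ is effective. Let $Y$ be an irreducible component of $\LCS(\widetilde{X},\Delta)$. Then $Y\subset\Sigma$, and $Y$ dominates $W$, since $W$ is the only log canonical center of $(X,D)$. Moreover, we have $Y\ne\Sigma$, since $m<e+1$.

\begin{lemma}
\label{lemma:saturated}
Fix $p\in C$. Let $(E,U)\in Y$ be general, and let $E\subset E'$ be the inclusion given by a general line $R\subset E_p$. Then $Y$ contains $(E_1,U)$ for every subsheaf $E_1\subset E'$ of colength one at $p$ that contains all sections of $E$.
\end{lemma}

\begin{proof}
Take a Hecke family of type $1$. By Lemmas~\ref{lemma:stable} and~\ref{lemma:general}, we can shrink $B$ so that all bundles $h(b,S)$ are stable, $h^1(E')=0$, and $V=H^0(E')$ is an $(e+1)$-dimensional subspace of $E'_p$, which we may take to be constant. Then $h$ maps $B\times\P^{r-1}$ to $X^\circ$, and $h^{-1}(W)=B\times\Lambda$, where $\Lambda$ is the non-empty linear space of hyperplanes $S\supset V$. In particular, $B$ can be chosen so that the general inclusion $E\subset E'$ of the lemma occurs in it.

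The blow-up of $B\times\Lambda$ consists of the triples $(b,U,S)$, where $U$ is a hyperplane in $V$ and $U\subset S$. It is smooth over $\widetilde{X}$. Forgetting $S$, we see that it is a Zariski locally trivial $\P^{r-e-1}$-bundle, and $\Sigma$ cuts out the hyperplane $\Lambda$ in each fiber. So the degree of $\Delta$ on the fibers is $\ell-e<2$. By Lemma~\ref{lemma:fibers}, the general non-empty fiber of a component of the preimage of $Y$ has codimension at most one. Since $Y\subset\Sigma$, this fiber is the whole of $\Lambda$.
\end{proof}

Let $W'\subset W\cap X^\circ$ be the dense open set where the sections of $E$ span a subbundle (see Lemma~\ref{lemma:W}). Let $\widehat{W}\to W'$ be the principal $\mathrm{PGL}_{e+1}$-bundle that parametrizes the isomorphism classes of pairs $(E,s)$, where $s$ is a basis of $H^0(E)$. The modifications in Lemma~\ref{lemma:saturated} do not change $H^0(E)$, so they define tangent vectors to $\widehat{W}$.

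\begin{lemma}
\label{lemma:span}
If $p$ runs over an infinite subset of $C$, and $R$ runs over general lines in $E_p$, then these vectors span the tangent space to $\widehat{W}$ at $(E,s)$.
\end{lemma}

\begin{proof}
Put $Q=E/\O_C^{e+1}$, and let $\rho\colon E\to Q$ be the projection. First order deformations of $(E,s)$ are given by $H^1(Q^*\otimes E)$. Since the determinant is fixed, the cotangent space to $\widehat{W}$ is
$$
\Hom(E,Q\otimes K_C)\big/H^0(K_C)\cdot\rho.
$$
As in Remark~\ref{remark:tangent}, our tangent vectors are the functionals $\psi\mapsto u(\psi(p)v)$, where $v$ spans $R$, and $u\in Q_p^*$ vanishes on $\rho(v)$. Suppose that all of them vanish on $\psi$. Then $\psi(p)v$ is proportional to $\rho(v)$ for a general $v$. Since $\mathrm{rk}\,Q\ge 2$, the map $\psi(p)$ is proportional to $\rho(p)$. This holds for infinitely many $p$, so that $\psi\in H^0(K_C)\cdot\rho$.
\end{proof}

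The pull-back of $\Sigma$ to $\widehat{W}$ is $\widehat{W}\times\P^e$. Let $\widehat{Y}\subset\widehat{W}\times\P^e$ be the preimage of $Y$. By Lemmas~\ref{lemma:saturated} and~\ref{lemma:span}, the tangent space to $\widehat{Y}$ at a very general point contains the tangent space to the first factor. It also surjects onto the tangent space to $\P^e$, because $\widehat{Y}$ is invariant under $\mathrm{PGL}_{e+1}$. Hence $Y=\Sigma$, which is a contradiction. Theorem~\ref{theorem:lower} is proved.

\appendix

\section{Schubert calculus}
\label{section:Schubert}

Let $G$ be the Grassmannian of subspaces $S\subset\C^r$ of codimension $j$, and let $\mathcal{S}$ be its tautological subbundle. We identify a partition $\lambda$ with its Young diagram. The box in row $i$ and column $k$ has \emph{content} $\mathrm{ct}(\square)=k-i$. Let $s_\lambda$ be the Schur function, so that $s_{(1^i)}$ corresponds to the $i$-th Chern class. Put $\sigma_\lambda=s_\lambda(\mathcal{S}^*)$, and let $\Omega_\lambda$ be the Schubert variety of dimension $|\lambda|$ dual to $\sigma_\lambda$.

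Write $T=T_SG=P\otimes S^*$, where $P=\C^r/S$. We say that a subspace of $T$ has \emph{shape} $\lambda$ if it is spanned by the vectors $v_k\otimes u_i$ with $k\le\lambda_i$, for some bases $(v_k)$ of $P$ and $(u_i)$ of $S^*$. These are exactly the tangent spaces at $S$ to the translates of the open cell of $\Omega_\lambda$.

\begin{lemma}[{cf. \cite{Br00}}]
\label{lemma:Cauchy}
Every surjection $T\to\C^c$ is bijective on a subspace of some shape $\lambda$. If this happens only for $\lambda=(1^c)$, then the images of $v_1\otimes u$ and $v_2\otimes u$ are linearly dependent for all $v_1,v_2\in P$ and $u\in S^*$.
\end{lemma}

\begin{proof}
The surjection defines a non-zero linear form $\omega$ on
$$
\textstyle\bigwedge^cT=\bigoplus_{|\lambda|=c}\mathbb{S}_{\lambda'}(P)\otimes\mathbb{S}_\lambda(S^*),
$$
where $\lambda'$ is the transposed partition. The Pl\"ucker vectors of the subspaces of shape $\lambda$ are the highest weight vectors of the summand indexed by $\lambda$, and they span it. This gives the first assertion. In the second case, $\omega$ factors through the natural projection to $\mathrm{Sym}^cP\otimes\bigwedge^cS^*$, which kills every multiple of $(v_1\otimes u)\wedge(v_2\otimes u)$.
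\end{proof}

\begin{lemma}
\label{lemma:invariant}
The subspaces of dimension $j$ (or of codimension $j$) that are preserved by a non-zero traceless matrix form a subvariety of codimension at least $\min(j,r-j)$ in the Grassmannian.
\end{lemma}

\begin{proof}
The dimension of this subvariety is an upper semicontinuous conjugation invariant function on $\P(\mathfrak{sl}_r)$. So it is maximal on the unique closed orbit, which consists of the nilpotent matrices $v\otimes u$. Such a matrix preserves a subspace if and only if the subspace contains $v$ or lies in $\ker u$.
\end{proof}

\begin{lemma}
\label{lemma:rank-one}
Let $r\ge 3$, and let $A\subset\mathfrak{sl}_r$ be a subspace of dimension at least two. Suppose that the map $\varphi\mapsto u\varphi\bmod u$ on $A$ has rank at most one for every non-zero covector $u$. Then there is a unique hyperplane in $\C^r$ on which every element of $A$ acts as a scalar.
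\end{lemma}

\begin{proof}
The elements of $A$ are vector fields on the projective space of covectors, and they lie in a saturated subsheaf $\O(k)$ of its tangent sheaf. Since $\dim A\ge 2$, we have $k\ge 1$. By the Euler sequence, $k=1$, and the inclusion of $\O(1)$ is given by a covector $u_0$. So each element of $A$ is the sum of a scalar and a matrix $v\otimes u_0$, and the required hyperplane is $\ker u_0$. It is unique, because a non-scalar matrix of size $r\ge 3$ has at most one eigenspace of codimension one.
\end{proof}

Let $\nabla_e$ be the derivation of the ring of symmetric functions such that $\nabla_e s_{(1^i)}=(e-i+1)s_{(1^{i-1})}$. If $\mathcal{V}$ is a virtual bundle of rank $e$, and $\mathcal{L}$ is a line bundle with $c_1(\mathcal{L})^2=0$, then
$$
\phi(\mathcal{V}\otimes\mathcal{L})=\phi(\mathcal{V})+c_1(\mathcal{L})\cdot(\nabla_e\phi)(\mathcal{V})
$$
for every symmetric function $\phi$, since this holds for Chern classes. The following formula is classical.

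\begin{lemma}
\label{lemma:nabla}
One has $\nabla_es_\lambda=\sum_{\mu=\lambda-\square}\big(e+\mathrm{ct}(\square)\big)s_\mu$.
\end{lemma}

\begin{proof}
Both sides are polynomial in $e$, so we may assume that $e\ge|\lambda|$ and work with $e$ variables $x_1,\ldots,x_e$. Then $\nabla_e=\sum\partial/\partial x_k$. This operator kills the Vandermonde determinant, and it remains to apply it to the numerator of
$$
s_\lambda=\det\big(x_k^{\lambda_i+e-i}\big)\big/\det\big(x_k^{e-i}\big).\qedhere
$$
\end{proof}

\end{document}
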